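\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Streaming Facility Location in High Dimension\\ by Counting Isolated Points}
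\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czumaj, Filtser, Jiang, Krauthgamer, Vesel\'y and Yang proved that the cost of Euclidean Uniform Facility Location can be approximated within a factor $O(d/\log d)$ in one pass over a dynamic stream of points from $\{1,\dots,\Delta\}^d$, using $\poly(d\log\Delta)$ bits. We give a short proof of this theorem and of their full tradeoff between approximation and space.

The algorithm subsamples the clients at every dyadic rate. Each sampled client adds $1$ to the lattice points in a ball around it, and $2$ to those in a thin shell around the ball. The number of lattice points of value exactly $1$ approximates the optimal cost, and a standard sketch estimates this number. No geometric hashing is used, and pairwise independent subsampling suffices.

One further lemma shows that the same algorithm achieves the quadratically better ratio $O(\sqrt{d/\log d})$. For $n$ clients, it also gives ratio $O(1/\sqrt{\eps})$ with $n^{\eps}\poly(d\log\Delta)$ bits.
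\end{abstract}

\section{Introduction}

Facility location asks how to balance the price of opening service points against the distance that clients travel to reach them. We revisit the problem of estimating the optimal balance when the clients lie in a high-dimensional space and are too many to store.

\paragraph{Euclidean Uniform Facility Location.}
An instance of \emph{Uniform Facility Location} (UFL) consists of a finite set of clients $P\subseteq\R^d$ and an opening cost $\f>0$. Its value is
\[
  \OPT:=\min_{F\subseteq\R^d}\Big(\f\cdot|F|+\sum_{p\in P}\dist(p,F)\Big),
\]
where $\dist(p,F)$ is the Euclidean distance from $p$ to the nearest facility in $F$.

\paragraph{Streaming Setting.}
In Indyk's model of \emph{dynamic geometric streams}~\cite{Ind04}, the set $P\subseteq[\Delta]^d=\{1,\dots,\Delta\}^d$ is the outcome of a sequence of insertions and deletions. As in~\cite{CFJKVY}, the clients are distinct, and $d$, $\Delta$ and $\f$ are known beforehand. A \emph{$C$-approximation} returns a number in $[\OPT,\,C\cdot\OPT]$ with probability at least $2/3$.

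With one pass and $\poly(d\log\Delta)$ bits, Indyk obtained ratio $O(d\log^2\Delta)$. The main result of Czumaj, Filtser, Jiang, Krauthgamer, Vesel\'y and Yang~\cite{CFJKVY} improves this to $O(d/\log d)$. Their proof is the only one we know of. It builds a space-efficient \emph{consistent hash}, a partition of $\R^d$ into bounded parts such that every small set meets few parts, by derandomizing a ball-carving process. On top of the hash it runs an approximate tester for the Mettu--Plaxton radii of the clients. Instances of small cost are passed to two other streaming algorithms, those of~\cite{Ind04} and~\cite{BFLSY17}.

\subsection{Results}

We give a direct proof of the one-pass theorem, in the following general form. The only outside results it uses are the standard sketches for sampling and counting the nonzero coordinates of a vector.

\begin{theorem}[\textbf{One-Pass Algorithm}]\label{thm:main}
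For every integer $1\le\Gamma\le d$, a one-pass randomized algorithm gives an $O(\Gamma)$-approximation to UFL on dynamic streams over $[\Delta]^d$, with success probability at least $0.9$, using $e^{4d/\Gamma}\poly(d\log\Delta)$ bits. In particular, for $d\ge2$ the choice $\Gamma=\lceil d/\log_2d\rceil$ gives ratio $O(d/\log d)$ with $\poly(d\log\Delta)$ bits.
\end{theorem}

The second sentence is Theorem~1.3 of~\cite{CFJKVY}. The first also implies their other one-pass statements, including ratio $O(1/\eps)$ in space $n^\eps\poly(d\log\Delta)$; see Section~\ref{sec:tradeoffs}.

The proof of Theorem~\ref{thm:main} bounds the ratio using only the triangle inequality. A short additional argument, which uses inner products, gives more.

\begin{theorem}[\textbf{Sharper Analysis}]\label{thm:sqrt}
The algorithm of Theorem~\ref{thm:main} is an $O(\sqrt\Gamma)$-approximation. In particular, ratio $O(\sqrt{d/\log d})$ is achievable in one pass with $\poly(d\log\Delta)$ bits.
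\end{theorem}

To our knowledge this bound is new. The ratio in~\cite{CFJKVY} is the gap parameter of the hash, and a gap of $o(d/\log d)$ is impossible when small sets may meet only $\poly(d)$ parts~\cite{Fil20}.

All of these theorems concern space. Our update time is $2^{O(d\log d)}\poly(\log\Delta)$, and the $O(d/\log d)$-approximation of~\cite{CFJKVY} also takes exponential time per update.

\subsection{Technical Overview}

Suppose that $\f=1$. For each $t=\frac12,\frac14,\dots$, sample the clients at rate $t$ and magnify the sample by $1/t$. Call a sampled point \emph{$\beta$-isolated} if, after magnification, no other sampled point lies within distance $\beta$ of it.

\paragraph{Isolated Points Measure the Cost.}
Over all rates together, the expected number of $3$-isolated points is $\Omega(\OPT)$, and that of $(1/\Gamma)$-isolated points is $O(\Gamma\cdot\OPT)$. The lower bound comes from a greedy solution. For the upper bound, the expected number of sampled points near an optimal facility at least doubles when $t$ doubles. Near that facility, the small rates therefore rarely sample a point, and the large rates rarely sample only one. Both tails are geometric, so no factor of $\log\Delta$ is lost.

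\paragraph{Detecting Isolation in One Pass.}
Each sampled point adds $1$ to all points of a fine lattice within distance $1$ of it, and adds $2$ to those at a distance in $(1,1+1/\Gamma]$. Around a $3$-isolated point there is a whole unit ball of ones. Conversely, a lattice point of value $1$ certifies that some point is $(1/\Gamma)$-isolated. It thus suffices to count the ones.

We count them by sampling nonzero coordinates, which works if the support is not too large. A tight cluster, however many points it has, writes only inside a ball of radius $1+2/\Gamma$. This exceeds the unit ball in volume by a factor of at most $e^{2d/\Gamma}$, and that observation takes the place of the hash.

\subsection{Related Work}

\paragraph{Sources of the Ideas.}
The closest work is~\cite{CFJKVY}. From it we take the pairing of sampling rate $t$ with distance scale $t$, the use of $\ell_0$-sampling to reach sparse regions, and the idea of inspecting a slightly enlarged region, for which its authors point to~\cite{FIS08}. The ratio between the volumes of concentric balls also drives their hash construction. What we change is to use all the overlapping balls instead of carving a partition from them, and to compare the number of isolated points directly with an optimal solution.

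The proof of Lemma~\ref{lem:lower} adapts the radii and greedy rule of Mettu and Plaxton~\cite{MP03}, together with the observation of B\u{a}doiu, Czumaj, Indyk and Sohler~\cite{BCIS05} that the sum of the radii approximates $\OPT$. Recording a point in every grid cell near it is the bucketing method of Indyk and Motwani~\cite{IM98}. Estimating the number of ones by sampling the support goes back to~\cite{DM02,CMR05}. The quadratic gain in Theorem~\ref{thm:sqrt} comes from the near-orthogonality of random directions, as in Euclidean locality-sensitive hashing~\cite{AI08}.

\paragraph{Facility Location and Geometric Hashing.}
Streaming algorithms for UFL achieve ratio $O(1)$ in constant dimension~\cite{LS08} and $1+\eps$ in the plane~\cite{CLMS13}. The paper~\cite{CFJKVY} also contains a two-pass algorithm (see Remark~\ref{rem:two}), as well as a random-order algorithm and a lower bound, which we do not revisit. Consistent hashing originates in the sparse partitions of~\cite{JLNRS05}. A simpler and faster construction is now known~\cite{FJL25}, but its gap is weaker and does not give ratio $O(d/\log d)$. For recent developments see~\cite{BFOSS26}, which still quotes $O(d/\log d)$ for one-pass UFL.

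\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $B(x,r)$ for the closed Euclidean ball, and $\|v\|_0$ for the number of nonzero coordinates of a vector $v$. Assume $\Delta\ge2$, and put
\[
  L:=\lceil d\log_2\Delta\rceil+1,\qquad T:=\{2^{-1},2^{-2},\dots,2^{-L}\}.
\]
Then $d\le L$ and $|P|\le2^{L-1}$.

\paragraph{Normalization.}
A counter for $|P|$ handles the empty input and the extreme values of $\f$. If $\f\le1$, then $\f|P|/2\le\OPT\le\f|P|$, since each facility has at most one client at distance less than $1/2$. If $\f\ge d\Delta^{d+1}$ and $P\ne\emptyset$, then $\f\le\OPT\le2\f$. In the remaining cases, round $\f$ up to a power of two, losing a factor of $2$, and divide all coordinates by it. We may thus assume that $\f=1$, $P\subseteq[0,\Delta]^d$ and $\OPT\ge1$.

\paragraph{Sketches.}
The next fact combines an $\ell_0$-sampler~\cite{FIS08,JST11,CF14} with an $\ell_0$-estimator~\cite{KNW10}.

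\begin{fact}\label{fact:sketch}
Let $v\in\Z^N$ be given by a stream of additive updates, with entries bounded by $M$ in absolute value, and let $0<\delta<1$. There is a one-pass algorithm using $\poly(\log(NM/\delta))$ bits that, except with probability $\delta$, returns a number $s$ with $\|v\|_0\le s\le2\|v\|_0$ and, if $v\neq0$, a uniformly random index $j$ in the support of $v$ together with $v(j)$.
\end{fact}

Here the failure probability includes the total variation distance of $j$ from uniform.

\paragraph{Lattice Points in Balls.}
Let $\eta:=1/(2d^2)$, $G:=\eta\Z^d$ and $V:=|G\cap B(0,1)|$. The \emph{cell} of $z\in G$ is the axis-parallel cube of side $\eta$ centered at $z$. It lies within distance $\gamma:=1/(4d)$ of $z$.

\begin{fact}\label{fact:lattice}
For all $x\in\R^d$ and $R\ge1$, we have $\frac12R^dV\le|G\cap B(x,R)|\le2R^dV$.
\end{fact}

\begin{proof}
The cells of the points in $G\cap B(x,R)$ cover $B(x,R-\gamma)$ and lie inside $B(x,R+\gamma)$. With $\omega:=\vol(B(0,1))/\eta^d$, this gives
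\begin{equation}\label{eq:omega}
  \tfrac34\omega\le(1-\gamma)^d\omega\le R^{-d}|G\cap B(x,R)|\le(1+\gamma)^d\omega\le\tfrac32\omega .
\end{equation}
The same bounds hold for $V$, which is the case $x=0$, $R=1$.
\end{proof}

\section{Isolated Points in Random Samples}\label{sec:isolated}

For each $t\in T$ independently, let $S_t\subseteq P$ contain each client with probability $t$, pairwise independently over the clients. To implement this, label the $\Delta^d$ possible clients by distinct elements of the field of order $2^L$, and draw a random affine map $h_t$ of this field. Put $p$ in $S_t$ if the first $\log_2(1/t)$ bits of $h_t(p)$ vanish. All the maps together take $O(L^2)$ bits.

\begin{definition}
A pair $(t,p)$ with $t\in T$ and $p\in S_t$ is \emph{$\beta$-isolated} if $S_t\cap B(p,\beta t)=\{p\}$. Let $I(\beta)$ be the number of $\beta$-isolated pairs.
\end{definition}

\begin{lemma}\label{lem:lower}
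$\E I(3)\ge\OPT/32$.
\end{lemma}

\begin{proof}
For $p\in P$, let $r_p$ be the largest $t\in T$ with $|P\cap B(p,3t)|\le1/(2t)$. It exists because $t=2^{-L}$ qualifies. For $t=r_p$, pairwise independence and a union bound show that $(t,p)$ is a $3$-isolated pair with probability at least $t-t^2\cdot\frac1{2t}=r_p/2$. It remains to prove that $\OPT\le16\sum_pr_p$.

Scan the clients in nondecreasing order of $r_p$, and open a facility at $p$ unless one is already open within distance $12r_p$. The connection cost is at most $12\sum_pr_p$. The balls $B_c:=B(c,6r_c)$ around the opened facilities $c$ are disjoint, and they have two further properties.
\begin{itemize}
\item $|P\cap B_c|\ge1/(4r_c)$. This follows from the maximality of $r_c$ if $r_c<1/2$, and from $c\in B_c$ if $r_c=1/2$.
\item Every $q\in P\cap B_c$ has $r_q\ge r_c$. Otherwise $r_q\le r_c/2$, and $q$ is scanned before $c$. At that time some facility is open within distance $12r_q\le6r_c$ of $q$, hence within $12r_c$ of $c$, so $c$ would not be opened.
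\end{itemize}
Thus $\sum_{q\in P\cap B_c}r_q\ge1/4$ for each opened $c$, and at most $4\sum_pr_p$ facilities are opened.
\end{proof}

Now fix an optimal solution $F$. Call a pair $(t,p)$ with $p\in S_t$ \emph{$\beta$-far} if $\dist(p,F)>\beta t/2$, and let $\Phi(\beta)$ be the number of such pairs. Summing a geometric series for each client,
\begin{equation}\label{eq:far}
  \E\Phi(\beta)=\sum_{p\in P}\ \sum_{t\in T:\ t<2\dist(p,F)/\beta}t\ \le\ \frac4\beta\sum_{p\in P}\dist(p,F).
\end{equation}

\begin{lemma}\label{lem:upper}
$\E I(\beta)\le8\,\OPT/\beta$ for every $0<\beta\le1$.
\end{lemma}

\begin{proof}
If a $\beta$-isolated pair $(t,p)$ is not $\beta$-far, then $p$ is the only point of $S_t$ in $B(c,\beta t/2)$ for some $c\in F$. Fix $c$, and let $N_t:=|S_t\cap B(c,\beta t/2)|$. The mean of $N_t$ is $\mu_t:=t\,|P\cap B(c,\beta t/2)|$, and its variance is at most $\mu_t$. By the inequalities of Markov and Chebyshev,
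\[
  \Pr[N_t=1]\le
  \begin{cases}
    \mu_t&\text{if }\mu_t\le2,\\
    \mu_t/(\mu_t-1)^2\le4/\mu_t&\text{if }\mu_t>2.
  \end{cases}
\]
Since $\mu_{2t}\ge2\mu_t$, the terms of each kind sum to at most $2+1+\frac12+\dots=4$. Hence $\E I(\beta)\le\E\Phi(\beta)+8|F|$, and~\eqref{eq:far} completes the proof.
\end{proof}

\section{The Streaming Algorithm}\label{sec:alg}

Let $\alpha:=1/\Gamma$, so that $1/d\le\alpha\le1$. Define a vector $v$, indexed by $T\times G$, by
\[
  v(t,z):=\sum_{p\in S_t}g(z-p/t),
  \qquad\text{where}\qquad
  g(x):=\begin{cases}
    1&\text{if }\|x\|\le1,\\
    2&\text{if }1<\|x\|\le1+\alpha,\\
    0&\text{otherwise.}
  \end{cases}
\]
Let $U$ be the number of coordinates of $v$ that equal $1$. Algorithm~\ref{alg:main} estimates $\E U$.

\begin{algorithm}[ht]
\caption{One-pass estimate of $\OPT$}\label{alg:main}
\begin{algorithmic}[1]
\State $m\gets\lceil C_0L^2e^{4d/\Gamma}\rceil$, for a large absolute constant $C_0$
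\For{$i=1,\dots,m$, independently and in parallel}
  \State draw the maps $h_t$, and start the sketch of Fact~\ref{fact:sketch} for $v$ with $\delta=1/(20m)$
  \State when $p$ is inserted (deleted), add (subtract) $g(z-p/t)$ at coordinate $(t,z)$,
  \Statex \hspace{3em} for every $t$ such that $h_t$ selects $p$ and every $z\in G\cap B(p/t,1+\alpha)$
  \State at the end, obtain $s$ and $v(j)$, and set $X_i\gets s\cdot\one[v(j)=1]$ \Comment{$X_i=0$ if $v=0$}
\EndFor
\State \Return $\frac{128}{V}\cdot\frac1m\sum_iX_i$
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:main}}

We first bound the number of ones in $v$, and then the size of its support.

\begin{lemma}\label{lem:ones}
$\frac12V\cdot I(3)\le U\le2V\cdot I(\alpha)$.
\end{lemma}

\begin{proof}
We have $v(t,z)=1$ exactly when some $p\in S_t$ satisfies
\begin{equation}\label{eq:one}
  \|z-p/t\|\le1\qquad\text{and}\qquad\|z-q/t\|>1+\alpha\quad\text{for all }q\in S_t\setminus\{p\}.
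\end{equation}
This $p$ is unique, and we charge the coordinate $(t,z)$ to the pair $(t,p)$. By the triangle inequality, only $\alpha$-isolated pairs are charged, and a $3$-isolated pair is charged for every $z\in G\cap B(p/t,1)$. Now apply Fact~\ref{fact:lattice} with $R=1$.
\end{proof}

\begin{lemma}\label{lem:support}
$\E\|v\|_0^2=O(L^2e^{4d/\Gamma})\cdot(V\cdot\OPT)^2$.
\end{lemma}

\begin{proof}
If $v(t,z)\ne0$, then $\|z-p/t\|\le1+\alpha$ for some $p\in S_t$. Either $(t,p)$ is $\alpha$-far, or $z\in B(c/t,1+2\alpha)$ for some $c\in F$. So the support is covered by $W:=\Phi(\alpha)+L|F|$ balls of radius $1+2\alpha$, each at a single level $t$. Fact~\ref{fact:lattice} gives $\|v\|_0\le2e^{2d/\Gamma}VW$.

The variable $\Phi(\alpha)$ is a sum of pairwise independent indicators. Its variance is therefore at most its mean, which is at most $4L\cdot\OPT$ by~\eqref{eq:far} and $\Gamma\le L$. As $|F|\le\OPT$ and $\OPT\ge1$,
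\[
  \E W^2\le(5L\cdot\OPT)^2+4L\cdot\OPT\le29L^2\,\OPT^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u:=\E U$. By Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:ones},
\begin{equation}\label{eq:mean}
  \OPT/64\ \le\ u/V\ \le\ 16\,\Gamma\cdot\OPT .
\end{equation}
For copy $i$, let $Y_i:=\|v\|_0\cdot\one[v(j)=1]$, where $j$ is exactly uniform in the support of $v$, and let $Y_i:=0$ if $v=0$. Then $\E[Y_i\mid v]=U$, so $\E Y_i=u$. By Lemma~\ref{lem:support} and the lower bound in~\eqref{eq:mean}, $\E Y_i^2=O(L^2e^{4d/\Gamma})\,u^2$. For $C_0$ large enough, Chebyshev's inequality puts the average of the $Y_i$ in $[u/2,3u/2]$ with probability at least $0.95$.

With probability at least $0.95$ no sketch fails, and then $Y_i\le X_i\le2Y_i$ for all $i$. So with probability at least $0.9$,
\begin{equation}\label{eq:output}
  64\,u/V\ \le\ \text{output}\ \le\ 384\,u/V .
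\end{equation}
By~\eqref{eq:mean}, the output then lies between $\OPT$ and $O(\Gamma)\cdot\OPT$.

Only coordinates with $z\in[-2,2^L\Delta+2]^d$ are ever updated. There are $2^{O(dL)}$ of them, and their values are at most $2\Delta^d$. Since also $\log(1/\delta)=O(L)$, each copy uses $\poly(L)$ bits. The lattice points in a ball are enumerated one at a time in $\poly(L)$ bits, both for the updates and to compute $V$. The total is $m\cdot\poly(L)=e^{4d/\Gamma}\poly(d\log\Delta)$ bits.
\end{proof}

\subsection{Other Tradeoffs}\label{sec:tradeoffs}

As in~\cite{CFJKVY}, dimension reduction gives a constant ratio in sublinear space.

\begin{corollary}\label{cor:eps}
Given $0<\eps\le1$ and a bound $n\ge\max\{|P|,2\}$, one pass and $n^\eps\poly(d\log\Delta)$ bits suffice for an $O(1/\eps)$-approximation. By Theorem~\ref{thm:sqrt}, the ratio is in fact $O(1/\sqrt\eps)$.
\end{corollary}

\begin{proof}
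We may assume $n\le\Delta^d$. Let $A$ be a random $k\times d$ sign matrix, with $k=O(\log n)$ large enough. With probability at least $0.9$, the map $A/\sqrt k$ preserves all distances within $P$ up to a factor of $2$~\cite{Ach03}. Moving each facility to its nearest client at most doubles the cost, so these distances determine $\OPT$ up to a constant factor. Hence the instance $AP\subseteq\{-d\Delta,\dots,d\Delta\}^k$, with opening cost $\sqrt k\,\f$, has value $\Theta(\sqrt k\cdot\OPT)$.

Run the algorithm on this instance with $\Gamma=\min\{k,\lceil4k/(\eps\ln n)\rceil\}=O(1/\eps)$, for which $e^{4k/\Gamma}=O(n^\eps)$, and rescale the answer. Collisions under $A$ that involve deleted points are harmless, because their updates to $v$ cancel.
\end{proof}

\begin{remark}
Theorem~4.3 of~\cite{CFJKVY} turns a hash with gap $\Gamma$ and consistency $\Lambda$ into an $O(\Gamma)$-approximation using $\Gamma^2\Lambda^2\poly(d\log\Delta)$ bits. Every such hash has $\Lambda\ge e^{\Omega(d/\Gamma)}$; see~\cite{Fil20} and \cite[Remark~5.2]{CFJKVY}. Theorem~\ref{thm:main} with parameter $\min\{d,\lceil C\Gamma\rceil\}$, for a large constant $C$, therefore implies that statement too.
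\end{remark}

\begin{remark}\label{rem:two}
The two-pass $O(1)$-approximation of~\cite{CFJKVY} follows as well. Take $\Gamma=d$. In the second pass, for the sampled index $j=(t,z)$, count the points $p\in S_t$ with $\|z-p/t\|\le2$, and reset $X_i$ to $0$ unless there is exactly one. The argument of Lemma~\ref{lem:ones} shows that between $\frac12V\cdot I(3)$ and $2V\cdot I(1)$ of the ones pass this test. Thus~\eqref{eq:mean} holds for them with upper bound $16\,\OPT$, and the rest of the proof is unchanged.
\end{remark}

\section{A Sharper Analysis: Proof of Theorem~\ref{thm:sqrt}}\label{sec:sqrt}

Lemma~\ref{lem:ones} allows an $\alpha$-isolated pair to be charged for its entire ball. In Euclidean space, a neighbor at distance well below $\sqrt\alpha$ already removes most of this charge.

\begin{lemma}\label{lem:euclid}
Let $x,x'\in\R^d$ and $\rho:=\|x-x'\|$. At most $V\min\{2,\,16\rho^2/\alpha\}$ points $z\in G$ satisfy both $\|z-x\|\le1$ and $\|z-x'\|>1+\alpha$.
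\end{lemma}

\begin{proof}
The bound $2V$ is Fact~\ref{fact:lattice}, so we may assume $\rho^2\le\alpha$. The cell of each such $z$ lies in $K:=B(x,1+\gamma)$. Since $\gamma\le\alpha/4$, every point $y$ of the cell satisfies
\[
  D(y):=\|y-x'\|^2-\|y-x\|^2>(1+\alpha-\gamma)^2-(1+\gamma)^2=(\alpha-2\gamma)(2+\alpha)\ge\alpha .
\]
On the other hand, $D(y)=\rho^2+2\langle y-x,\,x-x'\rangle$. For $y$ uniform in $K$, rotational symmetry gives
\[
  \E D(y)^2=\rho^4+\frac{4\rho^2}{d}\,\E\|y-x\|^2\le\alpha\rho^2+4\alpha\rho^2\cdot(5/4)^2\le8\alpha\rho^2,
\]
where we used $1/d\le\alpha$. By Markov's inequality, the cells fill at most an $8\rho^2/\alpha$ fraction of $K$. Finally, $\vol(K)/\eta^d=(1+\gamma)^d\omega\le2V$ by~\eqref{eq:omega}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
For $p\in S_t$, let $\rho:=\dist(p,S_t\setminus\{p\})/t\in(0,\infty]$. The pair $(t,p)$ is $\beta$-isolated exactly when $\rho>\beta$. By~\eqref{eq:one} and Lemma~\ref{lem:euclid} (or Fact~\ref{fact:lattice} if $\rho=\infty$), the number of ones charged to this pair is at most
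\[
  V\min\{2,\,16\rho^2/\alpha\}\ \le\ 64V\sum_{k\ge1}4^{-k}\,\one\big[\rho>2^{-k}\sqrt\alpha\,\big].
\]
The inequality follows by keeping only the first nonzero term of the sum. Summing over all pairs and applying Lemma~\ref{lem:upper},
\[
  u\ \le\ 64V\sum_{k\ge1}4^{-k}\,\E I\big(2^{-k}\sqrt\alpha\big)
   \ \le\ 64V\sum_{k\ge1}4^{-k}\cdot\frac{8\cdot2^k\,\OPT}{\sqrt\alpha}
   \ =\ 512\sqrt\Gamma\cdot V\cdot\OPT .
\]
Use this in~\eqref{eq:output} in place of the upper bound in~\eqref{eq:mean}.
\end{proof}

\section{Future Directions}

\paragraph{Constant Ratio.}
The question of~\cite{CFJKVY}, whether one pass and $\poly(d\log\Delta)$ bits suffice for ratio $O(1)$, is not settled by our results. Neither do we know whether the tradeoff in Theorem~\ref{thm:sqrt}, ratio $O(c)$ in space $e^{O(d/c^2)}\poly(d\log\Delta)$, is optimal.

\paragraph{Update Time.}
Our algorithm is slow because each update visits every lattice point in a ball. It would be useful to obtain the same ratio with $\poly(d\log\Delta)$ time per update.

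\begin{small}
\begin{thebibliography}{BFOSS26}

\bibitem[Ach03]{Ach03}
D.~Achlioptas. Database-friendly random projections: Johnson--Lindenstrauss with binary coins. \emph{J. Comput. Syst. Sci.}, 66(4), 2003.

\bibitem[AI08]{AI08}
A.~Andoni and P.~Indyk. Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions. \emph{Commun. ACM}, 51(1), 2008.

\bibitem[BCIS05]{BCIS05}
M.~B\u{a}doiu, A.~Czumaj, P.~Indyk, and C.~Sohler. Facility location in sublinear time. In \emph{ICALP}, 2005.

\bibitem[BFLSY17]{BFLSY17}
V.~Braverman, G.~Frahling, H.~Lang, C.~Sohler, and L.~F. Yang. Clustering high dimensional dynamic data streams. In \emph{ICML}, 2017.

\bibitem[BFOSS26]{BFOSS26}
S.~Bhore, A.~Filtser, E.~Oh, H.~Shin, and H.~Singh. Geometric hashing in MPC with applications to clustering and stochastic embeddings. arXiv:2610.21371, 2026.

\bibitem[CF14]{CF14}
G.~Cormode and D.~Firmani. A unifying framework for $\ell_0$-sampling algorithms. \emph{Distributed and Parallel Databases}, 32(3), 2014.

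\bibitem[CFJ$^+$22]{CFJKVY}
A.~Czumaj, A.~Filtser, S.~H.-C. Jiang, R.~Krauthgamer, P.~Vesel\'y, and M.~Yang. Streaming facility location in high dimension via geometric hashing. arXiv:2204.02095. A preliminary version, with ratio $O(d^{1.5})$, appeared in \emph{FOCS} 2022.

\bibitem[CLMS13]{CLMS13}
A.~Czumaj, C.~Lammersen, M.~Monemizadeh, and C.~Sohler. $(1+\eps)$-approximation for facility location in data streams. In \emph{SODA}, 2013.

\bibitem[CMR05]{CMR05}
G.~Cormode, S.~Muthukrishnan, and I.~Rozenbaum. Summarizing and mining inverse distributions on data streams via dynamic inverse sampling. In \emph{VLDB}, 2005.

\bibitem[DM02]{DM02}
M.~Datar and S.~Muthukrishnan. Estimating rarity and similarity over data stream windows. In \emph{ESA}, 2002.

\bibitem[Fil20]{Fil20}
A.~Filtser. Scattering and sparse partitions, and their applications. In \emph{ICALP}, 2020.

\bibitem[FIS08]{FIS08}
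G.~Frahling, P.~Indyk, and C.~Sohler. Sampling in dynamic data streams and applications. \emph{Int. J. Comput. Geom. Appl.}, 18(1--2), 2008.

\bibitem[FJL$^+$25]{FJL25}
A.~Filtser, S.~H.-C. Jiang, Y.~Li, A.~M. Naredla, I.~Psarros, Q.~Yang, and Q.~Zhang. Faster approximation algorithms for $k$-center via data reduction. arXiv:2502.05888, 2025.

\bibitem[IM98]{IM98}
P.~Indyk and R.~Motwani. Approximate nearest neighbors: Towards removing the curse of dimensionality. In \emph{STOC}, 1998.

\bibitem[Ind04]{Ind04}
P.~Indyk. Algorithms for dynamic geometric problems over data streams. In \emph{STOC}, 2004.

\bibitem[JLN$^+$05]{JLNRS05}
L.~Jia, G.~Lin, G.~Noubir, R.~Rajaraman, and R.~Sundaram. Universal approximations for TSP, Steiner tree, and set cover. In \emph{STOC}, 2005.

\bibitem[JST11]{JST11}
H.~Jowhari, M.~Sa\u{g}lam, and G.~Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. In \emph{PODS}, 2011.

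\bibitem[KNW10]{KNW10}
D.~M. Kane, J.~Nelson, and D.~P. Woodruff. An optimal algorithm for the distinct elements problem. In \emph{PODS}, 2010.

\bibitem[LS08]{LS08}
C.~Lammersen and C.~Sohler. Facility location in dynamic geometric data streams. In \emph{ESA}, 2008.

\bibitem[MP03]{MP03}
R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 32(3), 2003.

\end{thebibliography}
\end{small}

\end{document}
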